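# MINIMAX ESTIMATION OF A PRECISION MATRIX AND THE KRISHNAMOORTHY–GUPTA CONJECTURE

Claude

*Autonomous unpublished manuscript*

Krishnamoorthy and Gupta conjectured in 1989 that their minimax estimators of a normal precision matrix remain minimax when the Choleski factor of the Wishart matrix is replaced by its spectral factor. For entropy loss we prove the conjecture in every dimension $p$ and for all degrees of freedom $n\ge p+2$. For quadratic loss we show that it holds if $n\ge 400p$ and fails if $p$ is large and $n/p$ is close to one. The starting point is a stochastic inequality for ratios of extremal minors of a Wishart matrix.

**1. Introduction.** The precision matrix of a multivariate normal vector enters into discriminant functions, Mahalanobis distances and partial correlations. Let $S\sim\mathcal W_p(n,\Sigma)$ be a Wishart matrix. An estimator $\hat\Omega$ of $\Sigma^{-1}$ is commonly judged by the entropy loss or the quadratic loss,

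$$
L_1=\operatorname{tr}(\hat\Omega\Sigma)-\log\det(\hat\Omega\Sigma)-p,\qquad L_2=\operatorname{tr}\{(\hat\Omega\Sigma-I)^2\}. \tag{1.1}
$$

Following James and Stein [5], one obtains minimax estimators by attaching constant weights to the Choleski factor of $S$. These estimators depend on the order of the variables. Averaging over all coordinate systems removes the dependence but leads to integrals over the orthogonal group [15].

A simpler remedy is to attach the same weights to the eigenvalues of $S$. For the estimation of $\Sigma$ under Stein's loss, this is known to preserve minimaxity [2, 14]. Krishnamoorthy and Gupta [6] studied the estimation of $\Sigma^{-1}$ under the losses (1.1) and conjectured that the substitution preserves minimaxity there as well. Perron [11] showed by counterexamples that it does not do so for every invariant convex loss. For entropy loss, he proved the conjecture when $p=2$, and Sheena [13] proved it when $p=3$. We know of no earlier result for $p\ge4$.

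In this paper we prove the conjecture for entropy loss in all dimensions (Theorem 4.3), as part of a comparison that covers an infinite class of losses (Theorem 4.2). For quadratic loss the answer depends on the sample size. The conjecture is true if $n\ge\min(8p^2,400p)$ (Theorem 5.5), and it is false in high dimension if $n$ is close to $p$ (Theorem 5.6).

We take our approach from Drton, Massam and Olkin [3], who compute moments of Wishart minors by combining compound matrices, invariance arguments in the manner of Olkin and Rubin [10], and the Choleski decomposition. Their minors have fixed index sets. We apply these tools to the largest principal minor over all orthonormal coordinate systems.

Section 2 defines the estimators. In Section 3, compounds and invariance yield the basic stochastic inequality, which Section 4 applies to entropy loss. Section 5 treats quadratic loss by means of second moments, and Section 6 lists what remains open. Two lemmas are proved in the Appendix.

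**2. Triangular and spectral estimators.** Let $n\ge p\ge2$, let $\Sigma$ be positive definite, and write

$$
S=TT^T=HLH^T .
$$

Here $T$ is lower triangular with positive diagonal, $H=(h_1,\dots,h_p)$ is orthogonal, and $L=\operatorname{diag}(l_1,\dots,l_p)$ with $l_1>\dots>l_p>0$ almost surely. A vector $d$ of positive weights, with $D=\operatorname{diag}(d)$, defines the *triangular* and the *spectral* estimator

$$
\Omega_d^\circ=T^{-T}DT^{-1},\qquad \Omega_d=HDL^{-1}H^T .
$$

Put

$$
B^\circ=T^{-1}\Sigma T^{-T},\qquad B=L^{-1/2}H^T\Sigma HL^{-1/2}.
$$

The matrices $\Omega^\circ_d\Sigma$ and $\Omega_d\Sigma$ are similar to $DB^\circ$ and $DB$, respectively. Both $B^\circ$ and $B$ have the same eigenvalues as $W^{-1}$, where $W=\Sigma^{-1/2}S\Sigma^{-1/2}\sim\mathcal W_p(n,I)$.

If $\Gamma$ is the Choleski factor of $\Sigma$, then $\Gamma^{-1}T$ is the Choleski factor of a standard Wishart matrix. Hence the law of $B^\circ$ does not depend on $\Sigma$, and $\Omega_d^\circ$ has constant risk. We use the following known result.

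PROPOSITION 2.1 ([6]). *Consider the loss $L_1$ with $n\ge p+2$, or the loss $L_2$ with $n\ge p+4$. If $d$ minimizes the risk of $\Omega^\circ_d$, then $\Omega_d^\circ$ is minimax among all estimators of $\Sigma^{-1}$.*

The conjecture asserts that $\Omega_d$ is minimax for the same $d$.

Throughout, $A_k$ denotes the leading $k\times k$ block of a matrix $A$, and $\|A\|$ denotes its operator norm. We let $P_k$ be the projection onto the first $k$ coordinates and set

$$
N_k=n-k-1,\qquad c_k=d_k-d_{k+1},\qquad d_{p+1}=0,
$$

so that $D=\sum_k c_kP_k$.

**3. Invariance and extremal minors.** The $k$th compound $A^{(k)}$ of a matrix $A$ is the matrix of its $k\times k$ minors. By the Binet–Cauchy theorem, $(AA')^{(k)}=A^{(k)}A'^{(k)}$ for conformable $A$ and $A'$. This gives the following classical fact.

LEMMA 3.1. *Let $A$ be positive semidefinite with eigenvalues $a_1\ge\dots\ge a_p$. If $V\in\mathbb R^{p\times k}$ has orthonormal columns, then*

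$$
\det(V^TAV)\le a_1\cdots a_k .
$$

*If $a_k>a_{k+1}$, equality holds only when $V$ spans the same space as the $k$ leading eigenvectors.*

PROOF. The compound $V^{(k)}$ is a unit vector, and $\det(V^TAV)=(V^{(k)})^TA^{(k)}V^{(k)}$. The eigenvalues of $A^{(k)}$ are the products of $k$ of the $a_i$. If $a_k>a_{k+1}$, the largest product is a simple eigenvalue, whose eigenvector is the compound of the $k$ leading eigenvectors. Finally, $V^{(k)}$ determines the span of $V$. □

In the rest of this section $p$ may exceed $n$. Put $K=\min(n,p)$, and let $x\sim\mathcal N_p(0,\Sigma)$ be independent of $S$. For $k\le K$, define

$$
M_k=\sum_{i=1}^k\frac{(h_i^Tx)^2}{l_i},\qquad M_k^\circ=x_{[k]}^TS_k^{-1}x_{[k]},
$$

where $x_{[k]}$ consists of the first $k$ entries of $x$. These are squared Mahalanobis lengths of a new observation in the first $k$ sample principal components and in the first $k$ coordinates.

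THEOREM 3.2. *There is a random vector $(M_1',\dots,M_K')$, distributed as $(M_1^\circ,\dots,M_K^\circ)$, such that almost surely*

$$
M_k\le M_k'\qquad\text{for all }k\le K .
$$

*The inequality is almost surely strict if $k<p$. Moreover, $M_k^\circ$ is distributed as a ratio $\chi^2_k/\chi^2_{n-k+1}$ of independent variables.*

PROOF. Let $X$ be the $(n+1)\times p$ matrix whose first row is $x^T$ and whose other rows are the $n$ observations that form $S$. Put $S'=X^TX=S+xx^T$. Let $l_i'$ and $h_i'$ be its leading eigenvalues and eigenvectors, chosen as measurable functions of $S'$.

Fix $k$, and write $V=(h_1,\dots,h_k)$ and $V'=(h_1',\dots,h_k')$. We apply Lemma 3.1 to $S'$ in the numerator and to $S$ in the denominator to obtain

$$
1+M_k=\frac{\det(V^TS'V)}{\det(V^TSV)}\le\frac{\det(V'^TS'V')}{\det(V'^TSV')}=:1+M_k'. \tag{3.1}
$$

To find the law of the right side, let $U$ be the matrix with columns $Xh_i'/\sqrt{l_i'}$, $i\le K$. Let $U^\circ$ be the matrix obtained from the first $K$ columns of $X$ by Gram–Schmidt orthonormalization. Since $S=S'-xx^T$, the formula for the determinant of a rank one update gives

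$$
\frac1{1+M_k'}=1-\sum_{i\le k}U_{1i}^2,\qquad
\frac1{1+M_k^\circ}=\frac{\det S_k}{\det S'_k}=1-\sum_{i\le k}(U^\circ_{1i})^2. \tag{3.2}
$$

Both $U$ and $U^\circ$ have orthonormal columns. For $G\in O(n+1)$, replacing $X$ by $GX$ changes neither the law of $X$ nor the matrix $S'$, and it replaces $U,U^\circ$ by $GU,GU^\circ$. Taking $G$ Haar distributed and independent of $X$, we see that the first row of either matrix is distributed as the first $K$ coordinates of a uniform unit vector in $\mathbb R^{n+1}$. By (3.2), the vectors $(M'_k)$ and $(M^\circ_k)$ have the same law, with the stated marginals. In particular, the denominators in (3.1) are almost surely positive.

Now let $k<p$. Equality in (3.1) forces $V$ and $V'$ to have the same span. This span is then invariant under both $S$ and $S'$, and hence under $xx^T$. Thus $x$ lies in the span of $V$ or in its orthogonal complement, an event of probability zero. □

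That data-dependent scores have an exact law when they are computed from the total sum of squares $S'$ is the principle behind Läuter's tests [7]. Inequality (3.1) transfers this law, as a bound, to scores computed from $S$ alone.

COROLLARY 3.3. *For all $p$, all $\Sigma$ and all $k\le\min(p,n-2)$,*

$$
\mathrm E\Big[\sum_{i=1}^k\frac{h_i^T\Sigma h_i}{l_i}\Big]\le\frac{k}{n-k-1}, \tag{3.3}
$$

*with strict inequality if $k<p$. The bound cannot be lowered.*

PROOF. The two sides are $\mathrm E[M_k]$ and $\mathrm E[M_k']$. Realize the observations as $\Sigma^{1/2}$ times fixed standard normal vectors, and let $\Sigma$ tend to $P_k$. Then $M_k$ tends almost surely to a variable distributed as $M_k^\circ$, and Fatou's lemma gives sharpness. □

**4. Choleski factors and entropy loss.** We return to the case $n\ge p$. Bartlett's decomposition ([9], Theorem 3.2.14) states that for $\Sigma=I$ the entries of $T$ are independent, with $t_{ii}^2\sim\chi^2_{n-i+1}$ and $t_{ij}\sim\mathcal N(0,1)$ for $j<i$.

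LEMMA 4.1. *The vector $\xi=T^{-1}x$ satisfies $\xi_1^2+\dots+\xi_k^2=M^\circ_k$. With $m_k=\xi_1^2+\dots+\xi_k^2$, its density is*

$$
q(\xi)\propto(1+m_p)^{-(n-p+2)/2}\prod_{k=1}^{p-1}(1+m_k)^{-1}. \tag{4.1}
$$

PROOF. The first claim holds because $S_k=T_kT_k^T$. For the second we may assume $\Sigma=I$. Given $\xi_1,\dots,\xi_{i-1}$, the variable

$$
\xi_i=\Big(x_i-\sum_{j<i}t_{ij}\xi_j\Big)\Big/t_{ii}
$$

is the ratio of independent $\mathcal N(0,1+m_{i-1})$ and $\chi_{n-i+1}$ variables, where $m_0=0$. Its conditional density is a constant multiple of

$$
(1+m_{i-1})^{(n-i+1)/2}(1+m_i)^{-(n-i+2)/2}.
$$

Multiplying over $i$ gives (4.1). □

Consider now the invariant losses

$$
L(\hat\Omega,\Sigma)=\mathrm E_x\big[f(x^T\hat\Omega x)\big]+g\big(\det(\hat\Omega\Sigma)\big), \tag{4.2}
$$

where $f$ is nondecreasing and $g$ is measurable. Entropy loss arises from $f(t)=t$ and $g(t)=-\log t-p$. Taking $f$ to be the indicator of $(1,\infty)$ gives losses that balance the coverage of a prediction ellipsoid against its volume.

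THEOREM 4.2. *Let $d^\downarrow$ be the decreasing rearrangement of $d$. For every $\Sigma$, the variable $x^T\Omega_{d^\downarrow}x$ is stochastically no larger than $x^T\Omega^\circ_dx$, and $\det\Omega_{d^\downarrow}=\det\Omega_d^\circ$.*

*Consequently, under any loss (4.2) for which the expectations are defined, the risk of $\Omega_{d^\downarrow}$ is at most that of $\Omega_d^\circ$. In particular, if $\Omega^\circ_d$ is minimax, then so is $\Omega_{d^\downarrow}$.*

PROOF. Both determinants equal $\det D/\det S$. If $d$ is decreasing, then all $c_k\ge0$, and

$$
x^T\Omega_dx=\sum_kc_kM_k\le\sum_kc_kM_k' .
$$

By Theorem 3.2, the last sum is distributed as $\sum_kc_kM_k^\circ=x^T\Omega_d^\circ x$.

It remains to show that sorting $d$ makes $x^T\Omega_d^\circ x=\xi^TD\xi$ stochastically smaller. Suppose that $d_i<d_{i+1}$, and let $\tilde\xi$ be $\xi$ with entries $i$ and $i+1$ exchanged. For bounded nondecreasing $f$, exchanging $d_i$ and $d_{i+1}$ lowers $\mathrm E[f(\xi^TD\xi)]$ by

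$$
\frac12\int\big[f(\xi^TD\xi)-f(\tilde\xi^TD\tilde\xi)\big]\,\big[q(\xi)-q(\tilde\xi)\big]\,d\xi .
$$

The exchange of entries alters only the factor $(1+m_i)^{-1}$ in (4.1). Each bracket therefore vanishes or has the sign of $\xi_{i+1}^2-\xi_i^2$, and the integral is nonnegative. Finitely many such exchanges sort $d$. □

THEOREM 4.3. *Let $p\ge2$ and $n\ge p+2$. Under entropy loss, the estimator*

$$
\hat\Omega=\sum_{i=1}^p\frac{(n-i)(n-i-1)}{n-1}\cdot\frac{h_ih_i^T}{l_i}
$$

*is minimax. At every $\Sigma$, its risk is strictly smaller than that of the minimax triangular estimator.*

PROOF. We have $\mathrm E[\operatorname{tr}B_k^\circ]=\mathrm E[M_k^\circ]=k/N_k$. Taking differences gives

$$
\mathrm E[B^\circ_{ii}]=\frac{n-1}{(n-i)(n-i-1)} .
$$

Up to a constant, the risk of $\Omega^\circ_d$ is $\sum_i(d_i\mathrm E[B^\circ_{ii}]-\log d_i)$. It is minimized by the weights in the theorem, for which $c_k=2N_k/(n-1)>0$ when $k<p$. The risk of $\Omega_d^\circ$ exceeds that of $\Omega_d$ by

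$$
\sum_{k<p}c_k\big(k/N_k-\mathrm E[\operatorname{tr}B_k]\big), \tag{4.3}
$$

which is positive by Corollary 3.3. Proposition 2.1 completes the proof. □

**5. Second moments and quadratic loss.** Quadratic loss is not monotone in $x^T\hat\Omega x$, and we need exact moment relations in place of an inequality. Define

$$
\alpha_k=\mathrm E[\operatorname{tr}B_k],\qquad \beta_k=\mathrm E[(\operatorname{tr}B_k)^2],\qquad Q_{km}=\mathrm E[\operatorname{tr}(P_kBP_mB)],
$$

and define $\alpha^\circ_k,\beta^\circ_k,Q^\circ_{km}$ in the same way from $B^\circ$. The quadratic risk of $\Omega_d$ is

$$
R=\sum_{k,m}c_kc_mQ_{km}-2\sum_kc_k\alpha_k+p, \tag{5.1}
$$

and the risk $R^\circ$ of $\Omega_d^\circ$ is given by the same formula with the triangular moments. For $i<j$, put

$$
\rho_{ij}=\frac{l_j}{l_i-l_j}>0,\qquad \Theta_k=\sum_{i\le k<j}\rho_{ij}(B_{ii}+B_{jj}).
$$

The following lemma is proved in the Appendix.

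LEMMA 5.1. *Let $1\le k\le m\le p$. If $n\ge p+2$, then*

$$
k=N_k\alpha_k+\mathrm E[\Theta_k]. \tag{5.2}
$$

*If $n\ge p+4$, then also*

$$
k\alpha_k=N_k\beta_k-2Q_{kk}+r_k,\qquad \alpha_k=N_mQ_{km}-Q_{kk}-\beta_k+r_{km}. \tag{5.3}
$$

*The remainders $r_k$ and $r_{km}$ are nonnegative and vanish for $k=p$. Moreover, $r_{kp}\ge\mathrm E[\Theta_k/\|W\|]$.*

For $n\ge p+2$, identity (5.2) gives a second proof of (3.3). It also evaluates the gain (4.3) under entropy loss as

$$
\frac{2}{n-1}\sum_{i<j}(j-i)\,\mathrm E\big[\rho_{ij}(B_{ii}+B_{jj})\big].
$$

In the rest of the section we assume $n\ge p+4$.

LEMMA 5.2. *The triangular moments satisfy (5.2) and (5.3) with $\Theta_k$, $r_k$ and $r_{km}$ replaced by zero. For $k\le m$,*

$$
Q^\circ_{km}=\frac{z_k}{N_kN_m},\qquad z_k=\frac{k(n-1)(n-k-1)}{(n-k)(n-k-3)} .
$$

PROOF. The block $B_k^\circ$ has the eigenvalues of the inverse of a $\mathcal W_k(n,I)$ matrix. Lemma 5.1 in dimension $k$ therefore gives the three relations for $m=k$. Solving them yields $Q_{kk}^\circ=z_k/N_k^2$.

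For larger $m$, take $\Sigma=I$. If $i\le k<j$, forward substitution in $T^{-1}$ gives

$$
B^\circ_{ij}=-\frac1{t_{jj}}\sum_{a<j}t_{ja}B^\circ_{ia}.
$$

The $j$th row of $T$ is independent of $B^\circ_{j-1}$. Changing the sign of one entry $t_{ja}$ shows that the mixed terms in the square have mean zero, as in [3], Section 4. Since $\mathrm E[t_{jj}^{-2}]=1/N_j$, summing over $i\le k$ gives

$$
Q^\circ_{kj}-Q^\circ_{k,j-1}=Q^\circ_{k,j-1}/N_j .
$$

Thus $N_mQ^\circ_{km}$ does not depend on $m\ge k$, which proves the remaining claims. □

With $z_0=0$, define $J_k=1/(z_k-z_{k-1})$ for $k\le p$, and put $J_{p+1}=0$. Partial fractions give

$$
\frac1{J_k}=\frac{n-1}{3}\left\{\frac{n}{(n-k)(n-k+1)}+\frac{2(n-3)}{(n-k-3)(n-k-2)}\right\}.
$$

Hence $J_k$ is strictly decreasing in $k$, and

$$
\Big(\frac{n-k-3}{n}\Big)^2\le J_k\le\Big(\frac{n-k+1}{n-2}\Big)^2,\qquad k\le p. \tag{5.4}
$$

PROPOSITION 5.3. *The weights that minimize $R^\circ$, and the minimal value, are given by*

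$$
c_k=N_k(J_k-J_{k+1})>0,\qquad d_k=N_kJ_k-\sum_{m>k}J_m,\qquad R^\circ=p-\sum_{k=1}^pJ_k .
$$

PROOF. Put $Y_k=\sum_{m\ge k}c_m/N_m$. By Lemma 5.2 and summation by parts,

$$
R^\circ=p+\sum_k\big(Y_k^2/J_k-2Y_k\big).
$$

This is minimized at $Y_k=J_k$. □

The next lemma shows that weighting by $\Theta_k$ does not make $\|W\|$ much larger than usual, whatever $\Sigma$ is. Its proof is in the Appendix.

LEMMA 5.4. *For $k<p$ and every $\Sigma$,*

$$
\mathrm E\Big[\frac{\Theta_k}{\|W\|}\Big]\ge\frac{\mathrm E[\Theta_k]}{np}.
$$

*If $n\ge400p$, the denominator $np$ may be replaced by $64n$.*

THEOREM 5.5. *Let $p\ge2$ and $n\ge\min(8p^2,400p)$, and let $d$ be as in Proposition 5.3. Under quadratic loss, $R<R^\circ$ at every $\Sigma$. Hence $\Omega_d$ is minimax.*

PROOF. Fix $k<p$, and write

$$
\varepsilon_k=\alpha_k^\circ-\alpha_k=\mathrm E[\Theta_k]/N_k>0,\qquad u=Q_{kk}^\circ-Q_{kk},\qquad v=\beta_k^\circ-\beta_k .
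$$

Subtracting (5.3), with $m=k$, from its triangular counterpart gives

$$
N_kv\ge2u,\qquad (N_k-1)u\ge v .
$$

Thus $(N_k-1-2/N_k)u\ge0$. Since $N_k\ge3$, we obtain $u\ge0$, and then $v\ge0$. For all $m\ge k$, it follows that

$$
N_m(Q^\circ_{km}-Q_{km})=\varepsilon_k+u+v+r_{km}\ge\varepsilon_k+r_{km}>0 .
$$

For $k=p$ the spectral and triangular moments agree. We now use (5.1), discard the nonnegative quadratic terms with $k,m<p$, and recall that $c_p=N_pJ_p$. This gives

$$
R^\circ-R\ge2\sum_{k<p}c_k\big\{J_p(\varepsilon_k+r_{kp})-\varepsilon_k\big\}.
$$

It is therefore enough to show that $r_{kp}/\varepsilon_k>1/J_p-1$ for every $k<p$. By (5.4),

$$
1/J_p-1\le(1-s)^{-2}-1,\qquad s=\frac{p+3}{n}\le\frac{5p}{2n}.
$$

Lemmas 5.1 and 5.4 bound $r_{kp}/\varepsilon_k$ from below, using $N_k\ge n-p$.

If $n\ge8p^2$, then $s\le5/(16p)\le5/32$, and

$$
(1-s)^{-2}-1\le\frac{2s}{(1-s)^2}<\frac{0.9}{p}<\frac{n-p}{np}\le\frac{r_{kp}}{\varepsilon_k}.
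$$

If $n\ge400p$, then $s\le1/160$, and

$$
(1-s)^{-2}-1<0.013<\frac{n-p}{64n}\le\frac{r_{kp}}{\varepsilon_k}.
$$

Minimaxity follows from Proposition 2.1. □

The linear growth of $n$ with $p$ in this theorem cannot be dispensed with.

THEOREM 5.6. *Let $d$ be as in Proposition 5.3, and let $p\to\infty$ with $n\ge p+4$ and $n/p\to1$. At $\Sigma=I$,*

$$
\lim\frac{R^\circ}{p}=\frac23,\qquad \liminf\frac Rp\ge1-\frac{8}{3\pi^2}>0.72 .
$$

*Hence there are $\eta>0$ and $p_0$ such that $\Omega_d$ is not minimax under quadratic loss whenever $p\ge p_0$ and $p+4\le n\le(1+\eta)p$.*

PROOF. By (5.4), $J_k-(1-k/p)^2\to0$ uniformly in $k\le p$. Proposition 5.3 then gives $R^\circ/p\to2/3$. For fixed $t\in(0,1)$ and $i=\lceil(1-t)p\rceil$, it also gives $d_i/n\to\frac23t^3$.

By the Marchenko–Pastur theorem [8], the empirical distribution of the numbers $\sqrt{l_j/n}$ converges in probability to the law with density $\pi^{-1}\sqrt{4-y^2}$ on $[0,2]$. Thus $l_i/n\to y(t)^2$ in probability, where $y(t)$ is the $t$-quantile of this law. The density is at most $2/\pi$, so $y(t)\ge\pi t/2$. The limit of $d_i/l_i$ is therefore at most $8t/(3\pi^2)$.

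At $\Sigma=I$ we have $R=\sum_j\mathrm E[(d_j/l_j-1)^2]$. Fatou's lemma and the inequality $(1-a)^2\ge1-2a$ yield

$$
\liminf\frac Rp\ge\int_0^1\Big(1-\frac{16t}{3\pi^2}\Big)dt=1-\frac8{3\pi^2}.
$$

If the last assertion failed, there would be a sequence with $p\to\infty$ and $n/p\to1$ along which $R\le R^\circ$ at $\Sigma=I$. This contradicts the two limits. □

**6. Conclusion.** The Krishnamoorthy–Gupta conjecture holds without restriction for entropy loss. For quadratic loss, the sample size that guarantees it has exact order $p$. We have not located the transition between $n=(1+\eta)p$ and $n=\min(8p^2,400p)$, and the constant 400 has not been optimized. Theorem 4.2 also leaves out some invariant losses of interest, such as the squared Riemannian distance between $\hat\Omega$ and $\Sigma^{-1}$.

Theorem 3.2 has uses beyond estimation of $\Sigma^{-1}$. Consider principal component regression with $k$ components, a Gaussian design and independent errors of variance $\sigma^2$. The variance term of the prediction error is $\sigma^2\mathrm E[M_k]$. It is therefore at most $\sigma^2k/(n-k-1)$, whatever the dimension and the eigenvalue gaps.

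Similarly, consider the predictive densities

$$
q(T^{-1}x)/\sqrt{\det S}\qquad\text{and}\qquad q(L^{-1/2}H^Tx)/\sqrt{\det S},
$$

with $q$ from (4.1). The Kullback–Leibler risk of the first exceeds that of the second by

$$
\sum_{k<p}\mathrm E\big[\log(1+M_k')-\log(1+M_k)\big]>0 .
$$

## APPENDIX

**A.1. Proof of Lemma 5.1.** We use the Stein–Haff identity [4, 14] in eigenvalue coordinates; compare [12]. Our test functions involve $\Sigma$, so we derive the form that we need.

Put $C=B^{-1}$, and give the columns of $H$ independent random signs. With respect to Haar measure and Lebesgue measure on $l_1>\dots>l_p>0$, the density of $(H,L)$ is proportional to

$$
e^{-\operatorname{tr}C/2}\prod_il_i^{(n-p-1)/2}\prod_{i<j}(l_i-l_j);
$$

see [9], Section 3.2. Let $e_{ab}$ be the matrix units and $\delta_{ab}$ the Kronecker symbol. Define

$$
\omega_{ab}=\frac{l_b}{l_b-l_a}\quad(a\ne b),\qquad\omega_{aa}=\frac12 .
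$$

Then $\omega_{ab}+\omega_{ba}=1$. For $i<j$ we have $\omega_{ij}=-\rho_{ij}$ and $\omega_{ji}=1+\rho_{ij}$.

Let $\partial_{aa}=l_a\,\partial/\partial l_a$. For $a\neq b$, let $\partial_{ab}$ be $\sqrt{l_al_b}/\{2(l_b-l_a)\}$ times the derivative at $t=0$ along $H\exp\{t(e_{ab}-e_{ba})\}$. For all $a,b$, the matrix $F=HL^{1/2}$ then satisfies

$$
\partial_{ab}F=FG,\qquad G=\tfrac12(\omega_{ab}e_{ab}+\omega_{ba}e_{ba}).
$$

Since $B=F^{-1}\Sigma F^{-T}$, it follows that

$$
\partial_{ab}B=-GB-BG^T,\qquad \partial_{ab}\operatorname{tr}C^{\nu}=\nu\,(C^\nu)_{ab}\quad(\nu\in\mathbb Z). \tag{A.1}
$$

Let the entries of a matrix $\Phi$ be polynomials in the entries of $B$ and $C$, of degree at most $e$ in those of $B$, where $n\ge p+2e$. Integration by parts, on $O(p)$ when $a\ne b$ and in $l_a$ when $a=b$, gives

$$
\mathrm E\Big[\sum_{a,b}C_{ab}\Phi_{ab}\Big]
=\mathrm E\Big[2\sum_{a,b}\partial_{ab}\Phi_{ab}+\sum_b\Big(n-p+2\sum_a\omega_{ab}\Big)\Phi_{bb}\Big]. \tag{A.2}
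$$

To justify this, note that the entries of $\Phi$ are bounded by $1+l_p^{-e}$ times a polynomial in $l_1$. The factor $\prod_{i<j}(l_i-l_j)$ cancels the poles of $\omega_{ab}$, so all terms are integrable. The boundary terms vanish at $l_i=l_{i+1}$ because of the same factor, and at $l_p=0$ because $(n-p+1)/2>e$.

Write $\gamma_b=1_{\{b\le k\}}$. For any numbers $y_1,\dots,y_p$, the values of $\omega_{ab}$ give

$$
\sum_by_b\Big\{(n-p-1)\gamma_b+\sum_a\omega_{ab}(\gamma_b-\gamma_a)\Big\}
=N_k\sum_{b\le k}y_b+\sum_{i\le k<j}\rho_{ij}(y_i+y_j). \tag{A.3}
$$

First take $\Phi=gBP_k$ with a scalar function $g$. By (A.1),

$$
-2\partial_{ab}B_{ab}=\omega_{ab}B_{bb}+\omega_{ba}B_{aa}+\delta_{ab}B_{aa}.
$$

Inserting this into (A.2) and using (A.3) with $y_b=B_{bb}$, we obtain

$$
k\,\mathrm E[g]=\mathrm E\Big[g\,(N_k\operatorname{tr}B_k+\Theta_k)+2\sum_{a}\sum_{b\le k}B_{ab}\,\partial_{ab}g\Big]. \tag{A.4}
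$$

The choice $g=1$ gives (5.2). For $g=\operatorname{tr}B_k$ we have $\partial_{ab}g=-(\omega_{ab}\gamma_a+\omega_{ba}\gamma_b)B_{ab}$. This gives the first relation in (5.3), with

$$
r_k=\mathrm E\Big[\Theta_k\operatorname{tr}B_k+2\sum_{i\le k<j}\rho_{ij}B_{ij}^2\Big].
$$

Next take $\Phi=BP_kBP_m$, so that $\sum_{a,b}C_{ab}\Phi_{ab}=\operatorname{tr}B_k$. By (A.1),

$$
-2\partial_{ab}(B_{ac}B_{cb})=\omega_{ab}B_{bc}^2+\omega_{ba}B_{ac}^2+\delta_{ab}B_{bc}^2+(\omega_{ab}\delta_{ca}+\omega_{ba}\delta_{cb})(B_{ab}^2+B_{aa}B_{bb}).
$$

We sum over all $a$, over $b\le m$ and over $c\le k$. The first three terms combine with the last sum in (A.2) to form the left side of (A.3), with $m$ in place of $k$ and with $y_b=\sum_{c\le k}B_{bc}^2$. In the fourth term, the coefficient of $B_{ab}^2+B_{aa}B_{bb}$ is

$$
1_{\{b\le m\}}(\omega_{ab}\gamma_a+\omega_{ba}\gamma_b).
$$

It equals one if $a,b\le k$ and zero if $a,b>k$. In the mixed cases it equals $-1_{\{b\le m\}}\rho_{ij}$, where $\{i,j\}=\{a,b\}$. This proves the second relation in (5.3), with

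$$
r_{km}=\mathrm E\Big[\sum_{i\le m<j}\rho_{ij}(y_i+y_j)+\sum_{i\le k<j}(1+1_{\{j\le m\}})\,\rho_{ij}\,(B_{ij}^2+B_{ii}B_{jj})\Big].
$$

Finally, every diagonal entry of $B$ is at least $1/\|W\|$. Hence $2B_{ii}B_{jj}\ge(B_{ii}+B_{jj})/\|W\|$, which gives the bound on $r_{kp}$. □

**A.2. Proof of Lemma 5.4.** Write $\Theta=\Theta_k$. The variable $\tau=\operatorname{tr}W\sim\chi^2_{np}$ is independent of $W/\tau$, and $\tau\Theta$ is a function of $W/\tau$. Therefore

$$
\mathrm E[\Theta/\|W\|]\ge\mathrm E[\Theta/\tau]=\frac{\mathrm E[\Theta]}{np-4},
$$

which proves the first claim.

Now let $n\ge400p$. We begin with two moment bounds. Each diagonal entry of $W^{-1}$ is the reciprocal of a $\chi^2_{n-p+1}$ variable. Moreover, by [1], Theorem II.13,

$$
\mathrm P\big(\|W\|^{1/2}>\sqrt n+\sqrt p+t\big)\le e^{-t^2/2},\qquad t>0 .
$$

Integrating this tail shows that the $L^{4n}$ norm of $\|W\|^{1/2}$ is at most $\sqrt n+\sqrt p+2\sqrt n$. Consequently,

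$$
\mathrm E[(\operatorname{tr}B)^4]\le\Big(\frac{p}{n-p-7}\Big)^4\le1,\qquad \mathrm E[\|W\|^{2n}]\le(16n)^{2n}. \tag{A.5}
$$

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$, and put $\theta=\lambda_{k+1}/\lambda_k$ and $\kappa=\|B\|\,\|W\|$. The Courant–Fischer theorem gives $\lambda_i/\|B\|\le l_i\le\lambda_i\|W\|$, so that

$$
\theta/\kappa\le l_{k+1}/l_k\le\theta\kappa .
$$

The lower bound implies $\Theta\ge\rho_{k,k+1}B_{kk}\ge\theta/(\|B\|\,\|W\|^2)$. By Jensen's inequality, the Cauchy–Schwarz inequality and (A.5),

$$
\mathrm E[\Theta]\ge\frac{\theta}{(16n)^2}. \tag{A.6}
$$

The upper bound, together with $\rho_{ij}=(l_j/l_i)(1+\rho_{ij})$, implies

$$
\Theta\le\theta\kappa\,(\Theta+p\operatorname{tr}B). \tag{A.7}
$$

We apply (A.4) with $g=\operatorname{tr}(C^n)\operatorname{tr}B$. By (A.1),

$$
\sum_a\sum_{b\le k}B_{ab}\,\partial_{ab}g=n\operatorname{tr}B\,\operatorname{tr}(P_kC^{n-1})-\operatorname{tr}(C^n)\operatorname{tr}(P_kB^2)\ge-g\operatorname{tr}B .
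$$

Hence $\mathrm E[g\Theta]\le\mathrm E[g\,(p+2\operatorname{tr}B)]$. Since $g\le p\|W\|^n\operatorname{tr}B$, it follows from (A.5) that both $\mathrm E[g]$ and $\mathrm E[g\operatorname{tr}B]$ are at most $p(16n)^n$.

On the event $\mathcal A=\{\|W\|>32n\}$ we have $\kappa\le(32n)^{1-n}g$. Combining these bounds with (A.7) and then with (A.6), we find

$$
\mathrm E[\Theta1_{\mathcal A}]\le\theta\,(32n)^{1-n}\,2p(p+1)\,(16n)^n\le\theta\,n^32^{-n}\le256\,n^52^{-n}\,\mathrm E[\Theta].
$$

Because $n\ge800$, the right side is less than $\mathrm E[\Theta]/2$. Therefore

$$
\mathrm E\Big[\frac{\Theta}{\|W\|}\Big]\ge\frac{\mathrm E[\Theta1_{\mathcal A^c}]}{32n}\ge\frac{\mathrm E[\Theta]}{64n}. \qquad\square
$$
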